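# A quantum Sabidussi–Vizing theorem and the quantum symmetries of coset graphs

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

All graphs are finite, simple and connected. A *quantum isomorphism* $X\to Y$ is a matrix $u=(u_{xa})_{x\in X,a\in Y}$ of projections on a nonzero Hilbert space whose rows and columns sum to $1$ and which satisfies $A_Xu=uA_Y$. If one exists, we write $X\cong_qY$; this forces $|X|=|Y|$.

Let $\mathcal O(X,Y)$ be the $*$-algebra generated by the $u_{xa}$ inside the universal C\*-algebra of these relations. It may be zero. A Hopf $*$-algebra generated by a unitary corepresentation has a faithful Hilbert space representation [DK], so $\mathcal O(X,X)=\mathcal O(\mathrm{Aut}^+X)$.

The algebra $\mathcal O(O_n^{-1})$ is generated by the self-adjoint entries of an orthogonal matrix $v$. Distinct entries in a common row or column anticommute, and all other pairs commute. Setting the permanent $\operatorname{per}v$ equal to $1$ defines $SO_n^{-1}$.

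### Previously known results

- Banica, Bichon and Collins [BBC] proved $\mathrm{Aut}^+Q_n=O_n^{-1}$ for the cube $Q_n=K_2^{\square n}$.
- Banica and Bichon [BB] proved $\mathrm{Aut}^+(X\square Y)=\mathrm{Aut}^+X\times\mathrm{Aut}^+Y$ for regular graphs whose sets of eigenvalue differences meet only in $0$. This hypothesis excludes repeated factors.
- Extending work of Schmidt [S1, S2], Gromada [G] obtained **(a)** $SO_n^{-1}$ for the halved $n$-cube and **(b)** $PO_n^{-1}$ for the folded $n$-cube, where $n=3$ or $n\ge5$, and **(c)** $S_k^+\wr S_m$ for the Hamming graph $K_k^{\square m}$, where $k\ge3$.
- Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman [A+] later proved a quantum Sabidussi theorem for the *lexicographic* product.

These are the best results I know. I know of no general theorem for Cartesian products or for quotients of cubes. The literature is cited from memory.

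### New results

A graph with at least two vertices is *prime* if it is not a Cartesian product of two smaller graphs. Every graph is a product of primes, uniquely so by the theorem of Sabidussi and Vizing. Our first theorem extends (c) from powers of complete graphs to **all** Cartesian products, with no spectral or regularity hypothesis.

**Theorem A.** *Let $X=X_0\square X_1\square\cdots\square X_m$ and $Y=Y_0\square Y_1\square\cdots\square Y_{m'}$, where $X_0=Q_n$ and $Y_0=Q_{n'}$ with $n,n'\ge0$, and all other factors are prime and different from $K_2$. If $(n,m)\ne(n',m')$, then $\mathcal O(X,Y)=0$. Otherwise, with the convention $\sigma(0)=0$, there is an isomorphism*
$$\mathcal O(X,Y)\ \cong\ \bigoplus_{\sigma\in S_m}\ \bigotimes_{i=0}^m\mathcal O(X_i,Y_{\sigma(i)}),\qquad u_{xa}\mapsto\bigoplus_\sigma\bigotimes_i u_{x_i,a_{\sigma(i)}}.\tag{1}$$

**Corollary A.**

1. *Two graphs are quantum isomorphic if and only if their prime factors can be matched in quantum isomorphic pairs. In particular, quantum isomorphism preserves primality.*
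2. *If $Z_1,\dots,Z_t\neq K_2$ are prime and pairwise not quantum isomorphic, then*
$$\mathrm{Aut}^+\big(Q_n\square Z_1^{\square m_1}\square\cdots\square Z_t^{\square m_t}\big)\cong O_n^{-1}\times\prod_{k=1}^t\big(\mathrm{Aut}^+Z_k\wr S_{m_k}\big).$$
3. *A graph has no quantum symmetry if and only if $K_2$ occurs at most once among its prime factors, no prime factor has quantum symmetry, and any two quantum isomorphic prime factors are isomorphic.*

Here $\wr$ is the non-free wreath product of [G, §6.2]. Result (c) is the case $n=0$, $t=1$, $Z_1=K_k$. Other cases include all products of cycles and all Doob graphs.

Our second theorem extends (a) and (b). Let $C\le\mathbb F_2^n$ be a linear code of minimum distance $d(C)$, with $d(0)=\infty$. Let $E_n$ be the group of words of even weight. Put
$$X_C=\mathrm{Cay}(\mathbb F_2^n/C,\{\epsilon_i\}),\qquad X_C'=\mathrm{Cay}(E_n/C,\{\epsilon_i+\epsilon_j\}_{i<j})\quad(\text{if }C\le E_n).$$

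A monomial $v_{i_1j_1}\cdots v_{i_kj_k}$ has two *degrees*, $\sum_s\epsilon_{i_s}$ and $\sum_s\epsilon_{j_s}$, in $\mathbb F_2^n$. Call it *balanced* if both lie in $C^\perp$, and *forbidden* if exactly one does. Let $\mathcal N_C$ and $\mathcal N_C'$ be the quotients of $\mathcal O(O_n^{-1})$ and $\mathcal O(SO_n^{-1})$ by the forbidden monomials. Let $\mathcal B_C\subseteq\mathcal N_C$ and $\mathcal B_C'\subseteq\mathcal N_C'$ be the spans of the balanced monomials.

The imposed relations say that each $v^{\otimes k}$ commutes with a certain diagonal projection. The balanced monomials are the coefficients of the resulting subrepresentations. Hence all four algebras are Hopf $*$-algebras.

**Theorem B.** *Let $n\ge5$.*

1. *If $d(C)\ge5$, then $\mathcal O(\mathrm{Aut}^+X_C)\cong\mathcal B_C$ as Hopf $*$-algebras.*
2. *If $C\le E_n$ and $d(C)\ge10$, then $\mathcal O(\mathrm{Aut}^+X'_C)\cong\mathcal B'_C$ as Hopf $*$-algebras.*

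*In both cases the graph has quantum symmetry if and only if $C^\perp$ contains a word of weight two.*

For $C=\{0,\mathbf 1\}$, part 1 is result (b) for $n\ge5$. For the same code, part 2 shows that the **halved folded $n$-cube has quantum automorphism group $PSO_n^{-1}$ for every even $n\ge10$**.

The two cases with $C=0$, namely [BBC] and (a), are inputs to the proof. Results (b) and (c) are not used.

## 2. A transfer lemma

Fix a quantum isomorphism $u:X\to Y$. A pair $M=(M_X,M_Y)$ of scalar matrices is *invariant* if $M_Xu=uM_Y$. This is equivalent to
$$u_{xa}u_{yb}\ne0\ \Longrightarrow\ M_X(x,y)=M_Y(a,b).$$
For one direction, multiply the $(x,b)$ entry of the equation by $u_{xa}$ on the left and $u_{yb}$ on the right. For the other, sum over $a$ and $y$.

Invariant matrices are therefore closed under linear combinations, products, transposes and entrywise operations, including the Schur product $\circ$. This is standard; see [LMR]. They include $I$, the all-ones matrix $J$, the adjacency matrix $A$, the distance matrix $d$, and the indicators $D_k$ of $d=k$. The criterion also shows that $u^t$ is a quantum isomorphism $Y\to X$.

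For ordered pairs $e=(x,y)$ and $f=(x',y')$, call a kernel $T(e,f)$ *admissible* if it is a linear combination of kernels
$$M_1(x,y)\,M_2(x',y')\,M_3(x,x')\,M_4(y,y')\,M_5(x,y')$$
and kernels of the same form with last factor $M_5(y,x')$, where all $M_s$ are invariant. Such a kernel has a version $T_X$ on $X$ and a version $T_Y$ on $Y$. For an operator $z$, write $|z|^2=z^*z$.

**Lemma 1.** *Let $T$ be admissible, real and symmetric. Let $P$ be a scalar matrix on $Y$ with $P(e)=P(f)$ whenever $T_Y(e,f)\neq0$. Put $c=uPu^*$ and $r(e)=\frac12(c(e)+c(e)^*)$. Then*
$$\sum_{e,f}T_X(e,f)\,|c(e)-c(f)|^2=0=\sum_{e,f}T_X(e,f)\,|r(e)-r(f)|^2 .$$

*Proof.* The map $P\mapsto uPu^*$ intertwines left, right and Schur multiplication by invariant matrices. The two basic kernels act by
$$P\mapsto M_1\circ\big((M_5\circ(M_3(M_2\circ P)))M_4^t\big),\qquad P\mapsto M_1\circ\big(M_3(M_5^t\circ((M_2\circ P)M_4^t))\big).$$
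So the map intertwines $T$, and $T(J)$ is invariant. Hence it also intertwines the operator $P\mapsto T(J)\circ P-T(P)$. This operator kills our $P$, so
$$\sum_fT_X(e,f)(c(e)-c(f))=0\quad\text{for all }e.$$
Multiply on the left by $2c(e)^*$, sum over $e$, and use symmetry. This gives the first identity. Since $T$ is real, the last display also holds for $r$, which gives the second. ∎

## 3. Proof of Theorem A

We use two classical theorems. For oriented edges $e=(x,y)$ and $f=(x',y')$, let $\bar f=(y',x')$ and put
$$\ell(e,f)=d(x,x')+d(y,y'),\qquad\theta(e,f)=\ell(e,\bar f)-\ell(e,f).$$
Two edges are in the Djoković–Winkler relation $\Theta$ if $\theta(e,f)\neq0$. Edges $xy$ and $xz$ are in relation $\tau$ if $d(y,z)=2$ and $x$ is the only common neighbour of $y$ and $z$.

- **Feder [Fe].** Two edges belong to the same factor of the prime factorization if and only if they are equivalent under the equivalence relation generated by $\Theta\cup\tau$.
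- **Foldes [Fo].** A connected bipartite graph in which any two vertices $x,y$ are joined by exactly $d(x,y)!$ geodesics is a hypercube.

Index the prime factors of each graph, including each copy of $K_2$, by *colours*. A pair of vertices is *pure of colour $i$* if the two vertices differ exactly in coordinate $i$. An *$i$-layer* is obtained by fixing all other coordinates. Distances add over coordinates, so layers are convex.

Let $P_j$ be the indicator of the pure pairs of colour $j$ in $Y$, and put
$$c_j(x,y)=\sum_{a,b}P_j(a,b)u_{xa}u_{yb},\qquad r_j(x,y)=\tfrac12\big(c_j(x,y)+c_j(y,x)\big).$$
Then $c_j=uP_ju^*$ and $c_j(x,y)^*=c_j(y,x)$. On every edge of $X$ we have $\sum_jc_j=\sum_jr_j=1$.

### Step 1. Detecting the factors other than $K_2$

**Lemma 2.** *There is an invariant symmetric relation $R$ with the following properties in both graphs.*

1. *$R$ consists of pure pairs. It contains all edges, and all pairs at distance two with a unique common neighbour.*
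2. *If the factor of colour $i$ is not $K_2$, then some edge of colour $i$ lies in a triangle of $R$.*

*Proof.* Define
$$h_1(x,z)=\#\{w\sim z:d(x,w)=d(x,z)-1\}-d(x,z),$$
$$h_2(x,z)=\#\{w\sim z:d(x,w)=d(x,z)\}.$$
These are invariant, because $h_1=\sum_kD_k\circ(D_{k-1}A)-d$ and $h_2=\sum_kD_k\circ(D_kA)$. Both vanish on the diagonal and add over coordinates.

Let $[x,z]$ be the set of vertices on geodesics from $x$ to $z$. Call $(x,z)$ *critical* if, for some $h\in\{h_1,h_2\}$, we have $h(x,z)\ne0$ but $h(x,w)=0$ for all $w\in[x,z]\setminus\{z\}$. This relation is invariant, since the number of $w\in[x,z]\setminus\{z\}$ with $h(x,w)\neq0$ is the $(x,z)$ entry of
$$\sum_{k\ge0,\,l\ge1}D_{k+l}\circ\big((D_k\circ1_{h\ne0})D_l\big).$$

Critical pairs are pure. Indeed, let $w^i$ be $x$ with its $i$-th coordinate replaced by $z_i$. Then $h(x,z)=\sum_ih(x,w^i)$. If $x$ and $z$ differ in two or more coordinates, every $w^i$ lies in $[x,z]\setminus\{z\}$, so $(x,z)$ is not critical.

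Let $R_0$ consist of the edges, the critical pairs and their reverses. Let $R$ be the symmetrization of
$$\{(x,w):w\neq x,\ w\in[x,z]\text{ for some }(x,z)\in R_0\}.$$
This set is the support of $\sum_{k\ge1,l\ge0}D_k\circ((R_0\circ D_{k+l})D_l)$, so $R$ is invariant. Its pairs are pure because layers are convex. The function $h_1$ vanishes at distance at most one, so a pair at distance two with a unique common neighbour is critical. This proves property 1.

If $h_1$ and $h_2$ both vanish on a prime factor, that factor is bipartite, and by induction vertices at distance $k$ are joined by $k!$ geodesics. By Foldes' theorem and primality, it is $K_2$.

So a layer of any other factor contains a pair $(x,z)$ on which $h_1$ or $h_2$ is nonzero. A closest such pair is critical. If $d(x,z)=1$, then $h_2(x,z)\ne0$, so the edge $xz$ lies in a triangle of the graph. Otherwise take a neighbour $w\in[x,z]$ of $x$. Then $x,w,z$ is a triangle of $R$. ∎

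**Lemma 3.** *On a triangle of $R$ in $X$, the function $c_j$ takes the same value on all six ordered pairs.*

*Proof.* The three sides of a triangle of pure pairs have the same colour. So Lemma 1 applies to $P_j$ and the nonnegative kernel $R(x,y)R(x',y')I(x,x')R(y,y')$. It gives $c_j(x,y)=c_j(x,z)$ for every triangle $x,y,z$ of $R$. Taking adjoints gives $c_j(y,x)=c_j(z,x)$. These two moves connect all six ordered pairs. ∎

### Step 2. The self-adjoint parts depend only on the colour

The indicator of $\Theta$ involves both $d(x,y')$ and $d(y,x')$ nonlinearly, so Lemma 1 does not apply to it directly. We use signed kernels instead and remove their negative terms by induction.

**Lemma 4.** *The function $r_j$ takes a single value $r_{ij}$ on the edges of colour $i$.*

*Proof.* Define $T_k(e,f)=\theta(e,f)$ if $e,f$ are oriented edges with $\ell(e,f)=k$, and $T_k(e,f)=0$ otherwise. This kernel is real and symmetric. It is admissible because it equals
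$$\sum_{p+q=k}A(x,y)A(x',y')D_p(x,x')D_q(y,y')\big(d(x,y')+d(y,x')-k\big).$$
Edges of different colours have $\theta=0$, by additivity of distance. So Lemma 1 gives
$$\sum_{\ell(e,f)=k}\theta(e,f)\,|r_j(e)-r_j(f)|^2=0,\tag{2}$$
where the sum is over pairs of oriented edges of $X$.

We show by induction on $k$ that every term of (2) vanishes. Suppose $\ell(e,f)=k$ and $\theta(e,f)<0$. Then $\ell(e,\bar f)<k$ and $\theta(e,\bar f)\neq0$. By induction, $r_j(e)=r_j(\bar f)=r_j(f)$. Thus the terms with negative coefficient vanish; for $k=0$ there are none. The remaining terms are positive operators with sum zero, so they vanish too.

Hence $r_j$ agrees on $\Theta$-related edges. By Lemmas 2 and 3 it agrees on $\tau$-related edges. Feder's theorem finishes the proof. ∎

### Step 3. Centrality

For a function $f$ on $Y$, put $\pi_x(f)=\sum_af(a)u_{xa}$. Each $\pi_x$ is a unital $*$-homomorphism. For an edge $e=(x,y)$, put
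$$\Delta_ef=\pi_x(f)-\pi_y(f)=\sum_{a\sim b}(f(a)-f(b))\,u_{xa}u_{yb}.\tag{3}$$
We regard functions on a factor $Y_j$ as functions on $Y$.

**Lemma 5.** *Every $r_{ij}$ commutes with every $u_{xa}$.*

*Proof.* Let $d_j$ be the distance in $Y_j$. Let $V_j$ be the real span of the constants and the functions $d_j(\cdot,s)-d_j(\cdot,t)$, for $s,t\in Y_j$. On $Y$, such a difference has the form $f=d(\cdot,b)-d(\cdot,b')$. Since $ud_Y=d_Xu$,
$$\pi_x(f)=\sum_zd(x,z)(u_{zb}-u_{zb'}).$$
Consequently, for $f\in V_j$ and $e=(x,y)$ of colour $i$, the operator $\Delta_ef$ depends only on $(x_i,y_i)$.

Let $f\in V_j$ and $g\in V_k$ with $j\ne k$. Then $(f(a)-f(b))(g(a)-g(b))=0$ on every edge $ab$. Multiplying by $u_{xa}u_{yb}$ and summing gives
$$\pi_x(f)\,\Delta_eg=\Delta_eg\,\pi_y(f)\qquad\text{for every edge }e=(x,y).\tag{4}$$
This has two consequences.

(i) *$\Delta_ef$ anticommutes with $\Delta_eg$.* Equation (4) for $\bar e$ reads $\pi_y(f)\Delta_eg=\Delta_eg\,\pi_x(f)$. Subtract it from (4).

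(ii) *$\Delta_ef$ commutes with $\Delta_{e'}g$ if $e$ and $e'$ have different colours.* By the first paragraph, we may assume that $e=(x,y)$ and $e'=(x,x')$ are sides of a product square $x,y,y',x'$. Put $G=\Delta_{(x,x')}g=\Delta_{(y,y')}g$. By (4),
$$\pi_x(f)G=G\pi_{x'}(f),\qquad\pi_y(f)G=G\pi_{y'}(f).$$
Subtract, and use $\Delta_{(x',y')}f=\Delta_ef$.

Next let $\Pi$ be the orthogonal projection onto the functions of mean zero on $Y_j$. Diagonalize $-\frac12\Pi d_j\Pi=\sum_s\lambda_sf_sf_s^t$, with real $f_s$ and real $\lambda_s\neq0$. Then $f_s\in V_j$, and
$$d_j(a_j,b_j)=\sum_s\lambda_s(f_s(a)-f_s(b))^2.$$
On edges $ab$, the left side is $P_j(a,b)$. Multiply by $u_{xa}u_{yb}$, sum, and take self-adjoint parts. This gives
$$r_{ij}=\sum_s\lambda_s(\Delta_ef_s)^2\qquad\text{for every edge $e$ of colour }i.\tag{5}$$

Now let $e'$ be any edge and let $g\in V_k$. If $j\ne k$, then $r_{ij}$ commutes with $\Delta_{e'}g$. When $e'$ has colour $i$, this follows from (5) with $e=e'$ and (i). Otherwise it follows from (5) and (ii). Since $r_{ik}=1-\sum_{j\ne k}r_{ij}$, the same holds for $j=k$.

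By connectivity, $r_{ij}$ commutes with $\pi_x(g)-\pi_z(g)$ for all $x,z$. As $\sum_z\pi_z(g)$ is a scalar, it commutes with $\pi_x(g)$. Finally, the spaces $V_k$ together separate the points of $Y$, so they generate the algebra of all functions on $Y$. ∎

### Step 4. Factoring an irreducible quantum isomorphism

Assume now that the entries of $u$ act irreducibly. By Lemma 5, the $r_{ij}$ are scalars.

Call a colour $i$ of $X$ and a colour $j$ of $Y$ *linked* if $u_{xa}u_{yb}\ne0$ for some edge $xy$ of colour $i$ and some edge $ab$ of colour $j$. This notion is unchanged on passing to $u^t$, and every colour is linked to at least one colour. For an edge $xy$ of colour $i$,
$$r_{ij}u_{xa}=u_{xa}\,r_j(x,y)\,u_{xa}=\sum_bP_j(a,b)\,|u_{yb}u_{xa}|^2.$$
So linked colours have $r_{ij}\ne0$.

Suppose $X_i\ne K_2$ is a prime factor. By Lemmas 2 and 3, some edge $xy$ of colour $i$ satisfies $c_j(x,y)=r_{ij}$ for all $j$. Choose $a,b$ with $u_{xa}u_{yb}\ne0$. Then
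$$r_{ij}u_{xa}u_{yb}=u_{xa}c_j(x,y)u_{yb}=P_j(a,b)u_{xa}u_{yb}.$$
Thus $r_{ij}=P_j(a,b)$ for all $j$, and $i$ is linked to exactly one colour $j$.

Fix an $i$-layer $L$ of $X$. For each $j$-layer $L'$ of $Y$, equation (3) shows that the projection $q=\pi_x(1_{L'})$ is independent of $x\in L$. Choose $L'$ with $q\ne0$. Then
$$|X_i|\,q=\sum_{a\in L'}\sum_{x\in L}u_{xa}\le|Y_j|\cdot1.$$
Hence $|Y_j|\ge|X_i|\ge3$. Applying the same argument to $u^t$ shows that $j$ is linked only to $i$, and that $|Y_j|=|X_i|$.

By symmetry, linking is a bijection $\sigma$ between the factors other than $K_2$, and copies of $K_2$ are linked only to copies of $K_2$. So $m=m'$. Since $|X|=|Y|$, also $n=n'$. Group the copies of $K_2$ into $X_0$ and $Y_0$, and put $\sigma(0)=0$.

Let $0\le i\le m$ and $s\in Y_{\sigma(i)}$. By (3), the projection $\pi_x(1_{\{a:\,a_{\sigma(i)}=s\}})$ depends only on $x_i$. Call it $u^{(i)}_{x_i,s}$. Two such projections with different $i$ lie in the range of a common $\pi_x$, so they commute. Moreover,
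$$u_{xa}=\prod_{i=0}^m u^{(i)}_{x_i,a_{\sigma(i)}}.\tag{6}$$

We check that $u^{(i)}$ is a quantum isomorphism $X_i\to Y_{\sigma(i)}$. Its rows sum to $1$. Summing its definition over all $x\in X$ gives
$$\frac{|X|}{|X_i|}\sum_{x_i}u^{(i)}_{x_i,s}=\frac{|Y|}{|Y_{\sigma(i)}|},$$
so its columns sum to $1$ as well.

Suppose $x_i\sim y_i$, and extend this pair to an edge $xy$ of $X$. The product $u^{(i)}_{x_i,s}u^{(i)}_{y_i,t}$ is a sum of terms $u_{xa}u_{yb}$ with $a_{\sigma(i)}=s$ and $b_{\sigma(i)}=t$. By the description of linking, these all vanish unless $s\sim t$. By (6), we also have $u^{(i)}_{x_i,a_{\sigma(i)}}=\sum_{z:\,z_i=x_i}u_{za}$. So the same argument applies with $X$ and $Y$ exchanged. Hence $u^{(i)}$ intertwines the adjacency matrices.

### Step 5. Conclusion

If $\mathcal O(X,Y)\neq0$, an irreducible quantum isomorphism exists, so $(n,m)=(n',m')$. Assume this equality.

A tensor product of quantum isomorphisms of the factors is a quantum isomorphism of the products. So (1) defines a $*$-homomorphism. By (6), every irreducible quantum isomorphism factors through it. Irreducible representations separate the elements of a C\*-algebra, so the map is injective.

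For $i,j\ge1$, the map sends $r_{ij}$ to the indicator of $\sigma(i)=j$. Its image therefore contains the unit of each summand. Within a summand, summing the image of $u_{xa}$ over all but one coordinate of $a$ gives the generators of each tensor factor. So the map is surjective. ∎

**Proof of Corollary A.** Part 1 is immediate from Theorem A.

In part 2, only $\sigma\in\prod_kS_{m_k}$ contribute to (1). By [BBC], the right side of (1) is then the algebra of the stated quantum group. The image of $u$ is its product action, which is a corepresentation [G, §6.3]. Hence (1) preserves coproducts.

For part 3, apply (1) with $Y=X$. The algebra $\mathcal O(O_n^{-1})$ is commutative exactly when $n\le1$. A nonzero commutative $\mathcal O(X_i,X_j)$ has a character, which is an isomorphism $X_i\cong X_j$. So the summands of the identity and of the transpositions show that the conditions are necessary. They are sufficient because $X_i\cong X_j$ implies $\mathcal O(X_i,X_j)\cong\mathcal O(X_i,X_i)$. ∎

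## 4. Lifting quantum automorphisms to covers

The next result is a quantum version of the classical lifting of automorphisms to simply connected covers; compare [BCN, §4.3] for covers by cubes. A *covering* is a graph homomorphism that is bijective on each neighbourhood.

**Proposition 6.** *Let $p:\tilde X\to X$ be a covering of regular graphs of positive degree. Assume:*

- *(L1) every lift of a closed walk of length $3$ or $4$ is closed;*
- *(L2) filling in the $3$- and $4$-cycles of $\tilde X$ gives a simply connected complex.*

*Then for each quantum automorphism $u$ of $X$ on $H$, there is a quantum automorphism $\tilde u$ of $\tilde X$ on some $\tilde H\supseteq H$ such that*
$$\sum_{\alpha\in p^{-1}(a)}\tilde u_{\xi\alpha}h=u_{p\xi,a}h\qquad(h\in H).\tag{7}$$

*Proof.* Abbreviate $u_{p\xi,p\alpha}$ to $u_{\xi\alpha}$. Let $H_\xi=\bigoplus_{\alpha\in\tilde X}u_{\xi\alpha}H$, with coordinate projections $E_{\xi\alpha}$. For $\xi\sim\eta$, define $W_{\xi\eta}:H_\eta\to H_\xi$ by the blocks
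$$W_{\xi\eta}(\alpha,\beta)=\tilde A(\alpha,\beta)\,u_{\xi\alpha}u_{\eta\beta},$$
where $\tilde A$ is the adjacency matrix of $\tilde X$. Then $W_{\xi\eta}^*=W_{\eta\xi}$.

If $\alpha,\alpha'$ have a common neighbour, then by (L1) $p$ maps their common neighbours bijectively onto those of $p\alpha,p\alpha'$. So for $\xi\sim\eta\sim\zeta$,
$$(W_{\xi\eta}W_{\eta\zeta})(\alpha,\alpha')=\begin{cases}u_{\xi\alpha}u_{\zeta\alpha'}&\text{if $\alpha,\alpha'$ have a common neighbour,}\\0&\text{otherwise.}\end{cases}$$
This product has three properties.

- It does not depend on $\eta$.
- For $\zeta=\xi$ it is the identity, because distinct vertices with a common neighbour have distinct images.
- For $\zeta\sim\xi$ it equals $W_{\xi\zeta}$. Indeed, if $u_{\xi\alpha}u_{\zeta\alpha'}\ne0$, then $p\alpha,p\alpha'$ are adjacent and have a common neighbour. By (L1), $\alpha,\alpha'$ are then adjacent if and only if they have a common neighbour.

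Thus the $W_{\xi\eta}$ are unitaries whose product around any $3$- or $4$-cycle is the identity. By (L2), we may identify all $H_\xi$ with one space $\tilde H$ so that every $W_{\xi\eta}$ becomes the identity. Let $\tilde u_{\xi\alpha}$ be $E_{\xi\alpha}$ under this identification. The rows of $\tilde u$ sum to $1$.

Using $Au=uA$, the $(\alpha,\alpha')$ block of $\sum_{\eta\sim\xi}W_{\xi\eta}E_{\eta\beta}W_{\eta\xi}$ is
$$\tilde A(\alpha,\beta)\tilde A(\beta,\alpha')\,u_{\xi\alpha}\Big(\sum_{a\sim p\beta}u_{p\xi,a}\Big)u_{\xi\alpha'}=\delta_{\alpha\alpha'}\tilde A(\alpha,\beta)u_{\xi\alpha}.$$
This says that $\tilde A\tilde u=\tilde u\tilde A$. By regularity, the column sums of $\tilde u$ form a harmonic function on $\tilde X$, so they are all equal. Their total is $|\tilde X|\cdot1$, so each equals $1$.

Finally, if $p$ has $k$ sheets, define isometries $\iota_\xi:H\to H_\xi$ by $\iota_\xi h=k^{-1/2}(u_{\xi\alpha}h)_\alpha$. They satisfy $W_{\xi\eta}\iota_\eta=\iota_\xi$, so they define a single embedding $H\subseteq\tilde H$. The identity $\sum_{p\alpha=a}E_{\xi\alpha}\iota_\xi=\iota_\xi u_{p\xi,a}$ gives (7). ∎

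## 5. Proof of Theorem B

We treat both parts together, identifying words with subsets of $\{1,\dots,n\}$.

| | $X$ | $\tilde X$ | $\mathcal N,\ \mathcal B$ | $\mathcal P$ |
|---|---|---|---|---|
| Part 1 | $X_C$ | cube on $\mathbb F_2^n$ | $\mathcal N_C,\ \mathcal B_C$ | $C^\perp$ |
| Part 2 | $X_C'$ | halved cube on $E_n$ | $\mathcal N'_C,\ \mathcal B'_C$ | $\mathbf 1$ and the words of $C^\perp$ of weight $<n/2$ |

The quotient map $p:\tilde X\to X$ is a covering satisfying (L1), because $C$ has no nonzero word of weight at most $4$, respectively $8$. Condition (L2) holds because both vertex groups have presentations on the given generators with relators of length at most four. Take squares and commutators, and for $E_n$ add the triangles on $\epsilon_i+\epsilon_j,\ \epsilon_j+\epsilon_k,\ \epsilon_i+\epsilon_k$.

Let $\chi_\mu(\xi)=(-1)^{\mu\cdot\xi}$. For words of equal weight, let $v_{\mu\nu}$ be the permanent of the $\mu\times\nu$ submatrix of $v$. By [BBC] and [G, §§2, 4], $\mathrm{Aut}^+\tilde X$ is $O_n^{-1}$, respectively $SO_n^{-1}$, through the identification
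$$\sum_\alpha\tilde u_{\xi\alpha}\chi_\nu(\alpha)=\sum_{|\mu|=|\nu|}\chi_\mu(\xi)\,v_{\mu\nu}.\tag{8}$$
For $\nu\in\mathcal P$, the characters $\chi_\mu$ on the right are distinct on $\tilde X$, and hence linearly independent.

### Step 1. A classical normalizer

*The set $\mathcal P$ spans $C^\perp$.* Only part 2 needs proof. There the span contains all words of $C^\perp$ of weight different from $n/2$. Suppose $z\in\mathcal P^\perp\setminus C$. Then
$$\Big(\sum_i\chi_\mu(\epsilon_i)\Big)(1-\chi_\mu(z))=0\qquad\text{for all }\mu\in C^\perp.$$
By Fourier inversion on $\mathbb F_2^n/C$, translation by $z$ permutes the $n$ distinct cosets $\epsilon_i+C$. It acts on them as an involution without fixed points. Two of its orbits give a codeword of weight four, a contradiction.

View $C$ as a group of diagonal sign matrices, and let $N$ be its normalizer in $O_n$. Let $F\subseteq\Lambda\mathbb R^n$ be the span of the basis wedges $e_\nu$ with $\nu\in\mathcal P$.

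*The pointwise stabilizer of $F$ in $O_n$ is $C$.* An orthogonal matrix fixing $e_\nu$ preserves the coordinate subspace $\mathbb R^\nu$ and its orthogonal complement. Since $\mathcal P^\perp=C$ has no word of weight two, the sets in $\mathcal P$ separate the coordinates. So a matrix fixing $F$ pointwise is diagonal. The diagonal sign matrices fixing $F$ pointwise form $\mathcal P^\perp=C$.

For $g\in O_n$, the following are therefore equivalent:

- (α) $g\in N$;
- (β) all forbidden monomials in the entries of $g$ vanish;
- (γ) the minors $g_{\mu\nu}$ with $\nu\in\mathcal P$ and $\mu\notin C^\perp$ vanish.

Indeed, (α) implies that $g^{\otimes k}$ commutes with the projection onto the $C$-fixed vectors, which is (β). Expanding the minors gives (γ). Finally, (γ) says that $g$ preserves $F$, so $g$ normalizes the pointwise stabilizer $C$.

In particular, $F$ is a faithful real representation of $N/C$.

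### Step 2. Untwisting

We use the Clifford form of the twist in [BBC]. Let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitary matrices whose ordered products $\gamma_\mu$ are linearly independent. Given a Hilbert space representation of $\mathcal O(O_n^{-1})$, put
$$g_{ij}=\gamma_i\otimes\gamma_j\otimes v_{ij}.$$
These operators are self-adjoint, commute, and form an orthogonal matrix. So they have a joint spectrum $\Sigma\subseteq O_n$.

A monomial in $g$ is a unitary matrix tensored with the same monomial in $v$. The minors are $g_{\mu\nu}=\gamma_\mu\otimes\gamma_\nu\otimes v_{\mu\nu}$. In particular, each $v_{\mu\nu}$ commutes or anticommutes with each $v_{ij}$. By Step 1,
$$\Sigma\subseteq N\iff\text{all forbidden monomials in $v$ vanish}\iff v_{\mu\nu}=0\ \ (\nu\in\mathcal P,\ \mu\notin C^\perp).\tag{9}$$

### Step 3. A surjection onto $\mathcal B$

The functions on $X$, viewed as functions on $\tilde X$, are spanned by the $\chi_\nu$ with $\nu\in C^\perp$. Over $\mathcal N$, equation (8) shows that they form a subrepresentation of $\tilde u$ with coefficients in $\mathcal B$. Its matrix has entries $\sum_{p\alpha=a}\tilde u_{\xi\alpha}$, which depend only on $p\xi$ and $a$.

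These entries are projections, with row and column sums $1$. The matrix commutes with $A_X$, which is the restriction of $\tilde A$. We obtain a Hopf $*$-homomorphism
$$\Phi:\mathcal O(\mathrm{Aut}^+X)\to\mathcal B.$$
By (8), its image contains $v_{\mu\nu}$ for all $\mu,\nu\in\mathcal P$ of equal weight.

Represent $\mathcal N$ faithfully. By (9), $\Sigma\subseteq N$. On $N$, a balanced monomial is a representative function of the compact group $N/C$. The coefficients of a faithful real representation generate all representative functions. So on $N$ this monomial is a polynomial in the minors $g_{\mu\nu}$ with $\mu,\nu\in\mathcal P$.

Substitute the operators $g_{ij}$ into this identity. It follows that a unitary matrix tensored with the corresponding monomial in $v$ is a matrix over $\operatorname{im}\Phi$. So the monomial lies in $\operatorname{im}\Phi$, and $\Phi$ is surjective.

### Step 4. Injectivity

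Represent $\mathcal O(\mathrm{Aut}^+X)$ faithfully on $H$, and lift to $\tilde H$ by Proposition 6. Through (8), the lift is a representation $v$ of $\mathcal O(O_n^{-1})$, respectively $\mathcal O(SO_n^{-1})$.

Let $h\in H$ and $\nu\in\mathcal P$. By (7), the left side of (8) applied to $h$ is a $C$-periodic function of $\xi$. Hence $v_{\mu\nu}h=0$ for all $\mu\notin C^\perp$.

Let $K$ be the common kernel of the $v_{\mu\nu}$ with $\nu\in\mathcal P$ and $\mu\notin C^\perp$. It contains $H$. It is invariant under every $v_{ij}$, because $v_{ij}$ commutes with these operators up to sign. By (9), restriction to $K$ is a representation $\rho$ of $\mathcal N$. By (7), $\rho\circ\Phi$ restricts on $H$ to the original faithful representation. So $\Phi$ is injective.

### Step 5. The criterion for quantum symmetry

Suppose $C^\perp$ has no word of weight two. Then $v_{ij}v_{ik}$ and $v_{ji}v_{ki}$ are forbidden for $j\ne k$. Hence $\mathcal N$ is commutative, and so is $\mathcal B$.

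Suppose instead that $\epsilon_k+\epsilon_l\in C^\perp$ with $k\neq l$. A rotation $g$ through any angle $t$ in the $(k,l)$-plane centralizes $C$. So $v_{ij}=g_{ij}\,\gamma_i\otimes\gamma_j$ defines a representation of $\mathcal N_C$.

In this representation, $\operatorname{per}v=\gamma_{\mathbf 1}\otimes\gamma_{\mathbf 1}$ is a nonscalar involution commuting with all $v_{ij}$. In part 2, restrict to its $+1$ eigenspace to obtain a representation of $\mathcal N'_C$.

In both cases $v_{kk}^2\in\mathcal B$ acts as $\cos^2t$. Since $t$ is arbitrary, $\mathcal B$ is infinite-dimensional. It therefore differs from the function algebra of the finite group $\mathrm{Aut}\,X$. ∎
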